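\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\frakP}{\mathfrak{P}}
\newcommand{\OK}{{\calO_K}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\disc}{disc}

\title[Minimal Isogenies of Superspecial Abelian Varieties]{Hermitian Lattices and Minimal Isogenies of Superspecial Abelian Varieties}
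\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Any two principally polarized superspecial abelian varieties of the same
dimension in characteristic $p$ are related by an isogeny that multiplies the
polarization by an integer. We ask how large the least such multiplier can be.
In every even dimension we construct pairs for which it is at least $p/8$ when
$p\not\equiv 1 \pmod{12}$, and at least $p/(24n_p)$ in general, where $n_p$ is
the least quadratic non-residue. For abelian surfaces it follows that a bound
linear in $p$ is best possible, although counting isogenies suggests the
exponent $3/4$. We also determine, in all dimensions, the order of growth of the
least multiplier between the supersingular reductions of two abelian varieties
isogenous to a power of a CM elliptic curve.
\end{abstract}
\maketitle

\section*{Introduction}

Let $p\geq 5$ be a prime, and let $(A,\lambda)$, $(A',\lambda')$ be principally
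polarized abelian varieties of dimension $g$ over $\overline{\FF}_p$. A
\textit{polarized isogeny of multiplier $N$} is a homomorphism $f: A\to A'$ with
$f^\vee\circ\lambda'\circ f=N\lambda$, where $N$ is a positive integer. Its
degree is $N^g$. Suppose $A$ and $A'$ are \textit{superspecial}, meaning that
without their polarizations they are products of supersingular elliptic curves.
Then a polarized isogeny exists, and we write $\nu(A,A')$ for the least
multiplier that occurs. We are concerned with the size of
\[ N_g(p)=\max_{A,A'}\ \nu(A,A'), \]
the maximum being taken over the finitely many superspecial pairs of dimension
$g$.

A lower bound comes from counting. Put $d=g(g+1)/2$. By the mass formula
\cite{Ekedahl} there are $\gg_g p^d$ choices of $A'$, whereas for $N<p$ a given
$A$ is the source of $O_{g,\epsilon}(N^{d+\epsilon})$ polarized isogenies of
multiplier $N$. Hence $N_g(p)\gg_{g,\epsilon} p^{d/(d+1)-\epsilon}$. For $g=1$
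this gives the true exponent, since Minkowski's theorem shows
$N_1(p)\ll p^{1/2}$. Our first result is that counting gives the wrong exponent
in every even dimension. Let $n_p$ denote the least positive quadratic
non-residue modulo $p$.\\

\textbf{Theorem A.} \textit{Suppose $g$ is even. Then $N_g(p)\geq p/(24n_p)$ for
all $p\geq 5$. If $p\not\equiv 1\pmod{12}$, then $N_g(p)\geq p/8$.}\\

This is proved as Theorem \ref{lower}. The varieties involved are built from
hermitian lattices over an imaginary quadratic field $K$, by Serre's tensor
construction. An isogeny of small multiplier between them is forced to be
$K$-linear, and in even rank the discriminant of a hermitian space over $K$
obstructs $K$-linear similitudes. The first step rests on the principle that
small endomorphisms of a supersingular elliptic curve commute, which we take
from M. Kaneko \cite{Kaneko} and from E. Goren and K. Lauter \cite{GL}. J. Love
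and D. Boneh \cite{LB} used it to separate supersingular elliptic curves with
small endomorphisms. Confining short paths to a subfield in order to exhibit
distant vertices is also the idea behind N. Sardari's lower bound for the
diameter of Ramanujan graphs \cite{Sardari}.

Upper bounds for $g=2$ have been studied by E. K{\i}r{\i}ml{\i} and L. Pham
\cite{KP} for a surface and its conjugate, and a uniform bound for arbitrary
pairs of surfaces is given by Pham \cite{Pham}. Theorem A shows that no uniform
bound can grow more slowly than $p$, and this settles the exponent in dimension
two.\\

\textbf{Theorem B.} \textit{For all $p\geq 5$ we have
\[ \frac{p}{24n_p}\ \leq\ N_2(p)\ \leq\ \frac{p}{\sqrt2}. \]
Moreover:
\begin{enumerate}
\item $p/8\leq N_2(p)\leq p/\sqrt2$ whenever $p\not\equiv 1\pmod{12}$.
\item For each $\epsilon>0$, we have $N_2(p)\geq p^{1-\epsilon}$ for all but
$O_\epsilon(\log\log X)$ of the primes $p\leq X$.
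\item $N_2(p)\geq p^{0.84}$ for every sufficiently large $p$.
\end{enumerate}}

This is Theorem \ref{surfaces}. Its new content is the lower bounds. We do not
claim the upper bound as new. We include a short proof of it for completeness,
using the five-dimensional space of self-adjoint endomorphisms of trace zero
that also appears in \cite{KP} and \cite{Pham}.

In higher dimensions we obtain matching upper and lower bounds for pairs that
come from characteristic zero. Let $\calE$ be an elliptic curve over $\Qbar$
with CM by the ring of integers of $K$. A principally polarized abelian variety
$\calA$ isogenous to $\calE^g$ determines a hermitian space of rank $g$ over
$K$, whose discriminant we denote by
$\disc(\calA)\in\QQ^\times/\Nm(K^\times)$.\\

\textbf{Theorem C.} \textit{Let $\calA$ and $\calA'$ be principally polarized
abelian varieties over $\Qbar$, both isogenous to $\calE^g$, with $g\geq2$. Let
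$A$ and $A'$ be their reductions at a place above a sufficiently large prime $p$
that is inert in $K$.
\begin{enumerate}
\item If $g$ is odd, or $\disc(\calA)=\disc(\calA')$, then $\nu(A,A')$ is
independent of $p$.
\item Otherwise $c_1p\leq\nu(A,A')\leq c_2p$, with positive constants depending
only on $\calA$ and $\calA'$.
\end{enumerate}}

This is Theorem \ref{cm}. In \S1 we set up the relation with hermitian lattices,
in \S2 we prove the lower bounds, and in \S3 the upper bounds. We do not
determine the order of $N_g(p)$ for $g\geq3$. In that range our upper bound
applies only to the pairs of Theorem C.

\tableofcontents

\section{Superspecial Abelian Varieties and Hermitian Lattices}

We begin with the description of superspecial abelian varieties by quaternionic
lattices. We then single out those that can be presented by a hermitian matrix
over an imaginary quadratic field.

Throughout, $p\geq5$. Abelian varieties are over $\overline{\FF}_p$ and come with
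a principal polarization, unless we say otherwise. Products carry the product
polarization. For $f: A\to A'$ we put
$f^\dagger=\lambda^{-1}\circ f^\vee\circ\lambda'$, so that $f$ has multiplier $N$
exactly when $f^\dagger f=N$. Multipliers multiply under composition, and
$f^\dagger$ has the same multiplier as $f$.

\subsection{Quaternionic lattices}

Let $E$ be a supersingular elliptic curve. The ring $\calO=\End(E)$ is a maximal
order in the quaternion algebra $B$ over $\QQ$ ramified at $p$ and $\infty$. We
write $b\mapsto\bar b$ for the standard involution, and $\Nm(b)=b\bar b=\deg(b)$.
The set
\[ \frakP=\{b\in\calO : p\mid \Nm(b)\} \]
is a two-sided ideal, with $\frakP^2=p\calO$ and $\calO/\frakP\simeq\FF_{p^2}$.
The bilinear form $\Trd(b\bar c)$ on $\calO$ has determinant $p^2$. On
$\End(E^g)=M_g(\calO)$, the involution $\dagger$ is the conjugate transpose
$X\mapsto X^*$.

\begin{prop}\label{dictionary}
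Let $A$, $A'$ be superspecial of dimension $g\geq2$, and put $L=\Hom(E,A)$,
$L'=\Hom(E,A')$.
\begin{enumerate}
\item[(a)] $L$ is a free right $\calO$-module of rank $g$, we have
$A\cong L\otimes_\calO E$, and $h(x,y)=x^\dagger y$ is a positive-definite
unimodular hermitian form on $L$.
\item[(b)] We have $\Hom(A,A')=\Hom_\calO(L,L')$, and $f^\dagger$ is the adjoint
of $f$.
\item[(c)] The space $L\otimes\QQ$ has an orthonormal basis over $B$. For every
prime $\ell$, including $p$, the lattice $L\otimes\ZZ_\ell$ has an orthonormal
basis over $\calO\otimes\ZZ_\ell$.
\end{enumerate}
\end{prop}

\begin{proof}
Without its polarization, $A$ is isomorphic to $E^g$, by a theorem of Deligne
\cite[Theorem 3.5]{Shioda}. Under such an isomorphism homomorphisms become
matrices over $\calO$. Polarizations become positive-definite hermitian
matrices, the principal ones being those invertible over $\calO$ (see
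\cite[\S2]{IKO}, or \cite[Theorem A]{AK} for a general Serre construction).
This gives (a) and (b). For (c), diagonalize $h$ over $B$ and use that every
positive rational number is a norm from $B$. The local assertion says that $L$
lies in the principal genus, which is proved in \cite[\S2]{IKO}.
\end{proof}

By (c) there is an isometry $L\otimes\QQ\to L'\otimes\QQ$. Clearing denominators
turns it into a polarized isogeny, so $\nu(A,A')$ is always defined.

\subsection{Frames}

Let $K$ be an imaginary quadratic field of discriminant $-D$ in which $p$ is
inert. By Deuring's theorem, an elliptic curve with CM by $\OK$ has
supersingular reduction above $p$. We may therefore choose $E$ together with an
inclusion $\OK\subset\calO$, and we do so whenever $K$ is given.

\begin{defn}\label{frame}
A \textbf{$K$-frame} of $A$ is an isogeny $u: E^g\to A$ such that the matrix
$H=u^\dagger u$ has entries in $\OK$. We call $H$ the \textbf{Gram matrix} of the
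frame, and its largest diagonal entry the \textbf{size} of the frame.
\end{defn}

If $u_1,\dots,u_g\in\Hom(E,A)$ are the components of $u$, then
$H_{ij}=h(u_i,u_j)$. The endomorphism $H$ of $E^g$ has degree $(\det H)^2$, so
$\deg u=\det H$.

\begin{lemma}\label{exist}
Let $H\in M_g(\OK)$ be positive-definite hermitian, with $p\nmid\det H$. Then $H$
is the Gram matrix of a $K$-frame of a superspecial abelian variety.
\end{lemma}

\begin{proof}
The matrix $H$ defines a polarization on $\calO_K^g\otimes_{\OK}E=E^g$, not
necessarily principal \cite[Theorem A]{AK}. Over an algebraically closed field,
every polarization is the pullback of a principal one along an isogeny
\cite[\S23]{Mumford}. This gives $u: E^g\to A$ with $u^\dagger u=H$. The degree
of $u$ is prime to $p$, so $A[p]\simeq E[p]^g$. Thus $A$ has $a$-number $g$, and
is superspecial by \cite{Oort}.
\end{proof}

\section{Isogenies of Small Multiplier}

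Here we show that a polarized isogeny between framed varieties is $K$-linear
unless its multiplier is comparable to $p$. We then choose frames for which
$K$-linear isogenies cannot exist.

\subsection{Small endomorphisms}

We need the following form of the commutation principle of \cite{Kaneko} and
\cite{GL}.

\begin{lemma}\label{commute}
If $b\in\calO$ and $\Nm(b)<p/D$, then $b\in\OK$.
\end{lemma}

\begin{proof}
Write $\OK=\ZZ[\alpha]$, so that $\Nm(\alpha-\bar\alpha)=D$. Decompose
$b=b_0+b_1$, with $b_0\in K$ and $b_1$ orthogonal to $K$ for the norm form. Then
$b_1\alpha=\bar\alpha b_1$, and so
\[ \alpha b-b\alpha=(\alpha-\bar\alpha)b_1. \]
The left side lies in $\frakP$, because $\calO/\frakP$ is commutative. Hence
$D\Nm(b_1)$ is an integer divisible by $p$. Since
$0\leq D\Nm(b_1)\leq D\Nm(b)<p$, we get $b_1=0$. Therefore
$b\in K\cap\calO=\OK$.
\end{proof}

\begin{prop}\label{linear}
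Let $u$, $u'$ be $K$-frames of superspecial varieties $A$, $A'$ of dimension
$g\geq 2$, with Gram matrices $H$, $H'$ and sizes $m$, $m'$. Let $f: A\to A'$ be
a polarized isogeny of multiplier $N$, and put
$\Phi={u'}^\dagger fu\in M_g(\calO)$. Then
\begin{equation}\label{gram} \Phi^*{H'}^{-1}\Phi=NH. \end{equation}
If $N<p/(Dmm')$, then $\Phi\in M_g(\OK)$.
\end{prop}

\begin{proof}
Since $u'$ is an isogeny and $H'={u'}^\dagger u'$, we have
$u'{H'}^{-1}{u'}^\dagger=1$ in $\End(A')\otimes\QQ$. Hence
\[ \Phi^*{H'}^{-1}\Phi
   =u^\dagger f^\dagger\,u'{H'}^{-1}{u'}^\dagger\,fu
   =u^\dagger f^\dagger fu=NH. \]
Let $h'$ be the hermitian form on $\Hom(E,A')$. The entries of $\Phi$ are
$\Phi_{ij}=h'(u'_i,fu_j)$, so the Cauchy--Schwarz inequality gives
\[ \Nm(\Phi_{ij})\leq h'(u_i',u_i')\,h'(fu_j,fu_j)
   =H'_{ii}\cdot NH_{jj}\leq Nmm'. \]
The last claim now follows from Lemma \ref{commute}.
\end{proof}

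\subsection{The discriminant obstruction}

Scaling a hermitian form of rank $g$ by $N$ multiplies its determinant by $N^g$,
which is a norm from $K$ when $g$ is even. This is the only use we make of the
parity of $g$.

\begin{cor}\label{obstruction}
In the situation of Proposition \ref{linear}, suppose $g$ is even and
$\det H\cdot\det H'$ is not a norm from $K$. Then
\[ \nu(A,A')\geq\frac{p}{Dmm'}. \]
\end{cor}

\begin{proof}
Suppose $f$ has multiplier $N<p/(Dmm')$. Then (\ref{gram}) is an identity of
matrices over the commutative field $K$, and we may take determinants. This
gives $\Nm(\det\Phi)=N^g\det H\det H'$. So $\det H\det H'$ is the norm of
$N^{-g/2}\det\Phi$, contrary to the assumption.
\end{proof}

\subsection{Choice of the field}

It remains to find a small field $K$ in which $p$ is inert, and a small integer
that is not a norm from it. The result is Theorem A, with one additional
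constant recorded.

\begin{thm}\label{lower}
Let $g$ be even. Then:
\begin{enumerate}
\item[(a)] $N_g(p)\geq p/6$ if $p\equiv2\pmod3$.
\item[(b)] $N_g(p)\geq p/8$ if $p\equiv3\pmod4$.
\item[(c)] $N_g(p)\geq p/(24n_p)$ for all $p\geq5$.
\end{enumerate}
\end{thm}

\begin{proof}
In each case we take $A=E^g$ with the identity frame, so that $\det H=m=1$. We
specify $K$ and $H'$, obtain $A'$ from Lemma \ref{exist}, and apply Corollary
\ref{obstruction}.

For (a), let $K=\QQ(\sqrt{-3})$ and $H'=\diag(1,\dots,1,2)$. Both $p$ and $2$ are
inert in $K$, so $\det H'=2$ is not a norm. Here $D=3$ and $m'=2$.

For (b), let $K=\QQ(\sqrt{-1})$, and let $H'$ be the orthogonal sum of the
identity matrix of rank $g-2$ and
$\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$. Both $p$ and $3$ are
inert in $K$, so $\det H'=3$ is not a norm. Here $D=4$ and $m'=2$.

For (c), by (a) and (b) we may assume $p\equiv1\pmod{12}$. Then $3$ and $-3$ are
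squares modulo $p$. The least non-residue $q=n_p$ is therefore a prime different
from $3$, and $p$ is inert in $K=\QQ(\sqrt{-3q})$. We have $D\leq12q$. If $2$
were a norm from $K$, the equation
\[ x^2+3qy^2=2z^2 \]
would have a solution in integers with no common factor. Reducing modulo $3$
shows that $3$ divides $x$ and $z$. Then $9\mid 3qy^2$, so $3$ also divides $y$,
which is a contradiction. We may thus take $H'=\diag(1,\dots,1,2)$ again, and
the corollary gives $\nu(A,A')\geq p/(2D)\geq p/(24q)$.
\end{proof}

\section{The Order of Growth}

We now compare the bounds of \S2 with upper bounds, first for all superspecial
surfaces, and then for reductions of CM abelian varieties of any dimension.

\subsection{Surfaces}

Let $A$ be a superspecial surface. Put
\[ V=\{z\in\End(A)\otimes\QQ : z^\dagger=z,\ \Trd(z)=0\},\qquad
   \Lambda=V\cap\End(A). \]
In an orthonormal basis of $L\otimes\QQ$, the elements of $V$ are the matrices
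\begin{equation}\label{shape}
z=\begin{pmatrix}a&b\\ \bar b&-a\end{pmatrix},\qquad a\in\QQ,\ b\in B.
\end{equation}
Hence $z^2$ is the scalar $Q(z)=a^2+\Nm(b)$, and $Q$ is a positive-definite
quadratic form on the five-dimensional space $V$. We compute determinants with
respect to the bilinear form $(z,z')=zz'+z'z$, for which $(z,z)=2Q(z)$. By
Proposition \ref{dictionary}(c), in a suitable basis $\Lambda\otimes\ZZ_\ell$
consists of the matrices (\ref{shape}) with $a\in\ZZ_\ell$ and
$b\in\calO\otimes\ZZ_\ell$. As this holds for every $\ell$,
\begin{equation}\label{det} \det\Lambda=2p^2. \end{equation}

For a polarized isogeny $f: A\to A'$ of multiplier $N$, with $A'$ superspecial,
put
\[ \Gamma_f=\{z\in V : fz\in\Hom(A,A')\}. \]
Since $Nz=f^\dagger(fz)$, we have
$\Lambda\subset\Gamma_f\subset N^{-1}\Lambda$. In particular $\Gamma_f$ is a
lattice.

\begin{lemma}\label{index}
Suppose $f$ is not divisible by any prime in $\Hom(A,A')$. Then $N$ divides
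$[\Gamma_f:\Lambda]$.
\end{lemma}

\begin{proof}
We work one prime at a time. First let $\ell\neq p$. The map
\[ \Hom(A,A')\otimes\ZZ_\ell\to\Hom(T_\ell A,T_\ell A') \]
is injective with torsion-free cokernel, and both sides have rank $16$, so it is
an isomorphism. The same is true for $\End(A)$, and $\dagger$ becomes the adjoint
for the Weil pairings. By the symplectic elementary divisor theorem, there are
symplectic bases of the two Tate modules in which
\[ f=\diag(1,\,c,\,N,\,N/c),\qquad c\in\ZZ_\ell,\quad c^2\mid N. \]
The first entry can be taken to be $1$ because $\ell$ does not divide $f$. In the
chosen basis of $T_\ell A$, the elements of $V\otimes\QQ_\ell$ are the matrices
\[ z=\begin{pmatrix}
r&v&0&s\\ w&-r&-s&0\\ 0&t&r&w\\ -t&0&v&-r
\end{pmatrix}. \]
Such a matrix lies in $\Lambda\otimes\ZZ_\ell$ when all five parameters are
integral. The product $fz$ is integral exactly when $r,s,v\in\ZZ_\ell$,
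$w\in c^{-1}\ZZ_\ell$ and $t\in(c/N)\ZZ_\ell$. So the $\ell$-part of the index
equals the $\ell$-part of $N$.

Now consider the prime $p$, and let $n=v_p(N)$. Using orthonormal bases over
$\calO\otimes\ZZ_p$, write $f=(f_{ij})$, and let $e$ be the least of the
valuations $v_p(\Nm(f_{ij}))$. Since $\frakP^2=p\calO$ and $p$ does not divide
$f$, we have $e\in\{0,1\}$. The relation $f^\dagger f=N$ gives
\begin{equation}\label{columns} \Nm(f_{1j})+\Nm(f_{2j})=N\qquad(j=1,2), \end{equation}
and so $n\geq e$.

We claim that $\Gamma_f\otimes\ZZ_p$ contains a matrix (\ref{shape}) with
$v_p(a)=e-n$. Let $y=\diag(1,-1)$. If $n=e$ we can take $y$ itself. If $n>e$, take
\[ z=f^{-1}yf=N^{-1}f^\dagger yf. \]
This is self-adjoint of trace zero, and $fz=yf$ is integral. Choose $i,j$ with
$v_p(\Nm(f_{ij}))=e$. By (\ref{columns}), the $j$th diagonal entry of $z$ is
$\pm N^{-1}(2\Nm(f_{ij})-N)$, which has valuation $e-n$. This proves the claim.

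The entries of $f$ lie in $\frakP^e\otimes\ZZ_p$, so $\Gamma_f\otimes\ZZ_p$ also
contains every matrix (\ref{shape}) with $a=0$ and
$b\in\frakP^{-e}\otimes\ZZ_p$. The $p$-part of the index is therefore at least
$p^{n-e}\cdot p^{2e}\geq p^n$.
\end{proof}

\begin{prop}[cf. \cite{Pham}]\label{upper}
For any two superspecial surfaces, $\nu(A,A')\leq p/\sqrt2$.
\end{prop}

\begin{proof}
Let $f: A\to A'$ have the least possible multiplier $N$. Then $f$ is not
divisible by any prime. By Lemma \ref{index} and (\ref{det}),
\[ \det\Gamma_f\leq 2p^2/N^2. \]
For non-zero $z\in\Gamma_f$ we have $(fz)^\dagger(fz)=NQ(z)$, so $fz$ is again a
polarized isogeny from $A$ to $A'$. Minimality gives $Q(z)\geq1$, that is,
$(z,z)\geq2$. The Hermite constant in dimension five satisfies $\gamma_5^5=8$
\cite[Ch. 1]{CS}. In other words, the minimum $\mu$ of a positive-definite
lattice $\Gamma$ of rank five satisfies $\mu^5\leq8\det\Gamma$. Hence
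$2^5\leq16p^2/N^2$, which is the required inequality.
\end{proof}

Combining the two directions gives Theorem B.

\begin{thm}\label{surfaces}
We have $p/(24n_p)\leq N_2(p)\leq p/\sqrt2$. Moreover:
\begin{enumerate}
\item $p/8\leq N_2(p)\leq p/\sqrt2$ whenever $p\not\equiv1\pmod{12}$.
\item For each $\epsilon>0$, we have $N_2(p)\geq p^{1-\epsilon}$ for all but
$O_\epsilon(\log\log X)$ of the primes $p\leq X$.
\item $N_2(p)\geq p^{0.84}$ for every sufficiently large $p$.
\end{enumerate}
\end{thm}

\begin{proof}
The first assertion and (1) follow from Theorem \ref{lower} and Proposition
\ref{upper}. By a theorem of Linnik \cite{Linnik}, the number of primes
$p\leq X$ with $n_p>p^{\epsilon/2}$ is $O_\epsilon(\log\log X)$, which gives (2).
By a theorem of Burgess \cite{Burgess}, we have
$n_p\ll_\delta p^{1/(4\sqrt{\mathrm e})+\delta}$ for every $\delta>0$. As
$1/(4\sqrt{\mathrm e})<0.152$, this gives (3).
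\end{proof}

\subsection{Reductions of CM abelian varieties}

Let $K$ be any imaginary quadratic field, and $\calE$ an elliptic curve over
$\Qbar$ with $\End(\calE)=\OK$. If $\calA$ is principally polarized and
$u:\calE^g\to\calA$ is an isogeny, then $H=u^\dagger u$ is a positive-definite
hermitian matrix over $\OK$. Another choice of $u$ replaces $H$ by $M^*HM$ with
$M\in\mathrm{GL}_g(K)$. The class
\[ \disc(\calA)=\det H\in\QQ^\times/\Nm(K^\times) \]
therefore depends only on $\calA$.

\begin{lemma}\label{similar}
Let $\calA$, $\calA'$ be isogenous to $\calE^g$. If $g$ is odd or
$\disc(\calA)=\disc(\calA')$, there is a polarized isogeny $\calA\to\calA'$.
\end{lemma}

\begin{proof}
Choose $u$, $u'$ as above, with matrices $H$, $H'$. Put $n=\det H\det H'$ if $g$
is odd, and $n=1$ otherwise. Then $\det(nH)$ and $\det H'$ agree modulo norms.
Positive-definite hermitian spaces over $K$ are classified by their rank and
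their determinant modulo norms \cite{Landherr}, so $M^*H'M=nH$ for some
$M\in\mathrm{GL}_g(K)$. The quasi-isogeny $F=u'Mu^{-1}$ satisfies
$F^\dagger F=n$, and a suitable integer multiple of $F$ is a polarized isogeny.
\end{proof}

The next lemma lets us extend an isogeny of surfaces to higher dimensions, at
the cost of a bounded factor.

\begin{lemma}\label{allmult}
There is a positive integer $c$, depending only on $K$, such that for every
$N\geq1$ there is a polarized isogeny $\calE^2\to\calE^2$ of multiplier $c^2N$.
\end{lemma}

\begin{proof}
The form $\Nm(x)+\Nm(y)$ on $K^2$ is the norm form of the definite quaternion
algebra $K\oplus Kj$, where $j^2=-1$ and $jx=\bar xj$. A maximal order of this
algebra represents every positive integer over every $\ZZ_\ell$. Hence every
$N\geq1$ is represented by some lattice in its genus, and there are finitely
many such lattices up to isometry \cite[Ch. 9]{Cassels}. Choose representatives
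for them inside $K^2$, and $c$ such that all of them lie in $c^{-1}\calO_K^2$.
Then $c^2N=\Nm(x)+\Nm(y)$ with $x,y\in\OK$, and the matrix
$\left(\begin{smallmatrix}x&-\bar y\\ y&\bar x\end{smallmatrix}\right)$ has
multiplier $c^2N$.
\end{proof}

An abelian variety isogenous to $\calE^g$ has good reduction at every place of
$\Qbar$. We denote reductions by the corresponding roman letters. If $p$ is
inert in $K$ and prime to $\det H$, then $A$ is superspecial, as in Lemma
\ref{exist}, and $u$ reduces to a $K$-frame with the same Gram matrix. We can now
prove Theorem C.

\begin{thm}\label{cm}
Let $\calA$, $\calA'$ be principally polarized and isogenous to $\calE^g$, with
$g\geq2$. Let $A$, $A'$ be their reductions at a place above a sufficiently large
prime $p$ that is inert in $K$.
\begin{enumerate}
\item If $g$ is odd or $\disc(\calA)=\disc(\calA')$, then $\nu(A,A')$ is the
least multiplier of a polarized isogeny $\calA\to\calA'$.
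\item Otherwise $c_1p\leq\nu(A,A')\leq c_2p$, with positive constants depending
only on $\calA$ and $\calA'$.
\end{enumerate}
\end{thm}

\begin{proof}
Fix $u$, $u'$ with Gram matrices $H$, $H'$ and sizes $m$, $m'$. Put
$\delta=\det H\det H'$, and assume $p\nmid\delta$.

(1) Let $N_0$ be the least multiplier in characteristic zero, which exists by
Lemma \ref{similar}. Reduction shows $\nu(A,A')\leq N_0$. Assume $p>Dmm'N_0$, and
let $f: A\to A'$ have multiplier $N\leq N_0$. By Proposition \ref{linear}, the
matrix $\Phi={u'}^\dagger fu$ has entries in $\OK$, so it also defines an
endomorphism of $\calE^g$. Then
\[ F=({u'}^\dagger)^{-1}\Phi u^{-1}\in\Hom(\calA,\calA')\otimes\QQ \]
reduces to $f$. Since $\deg u=\det H$ and $\deg{u'}^\dagger=\det H'$, the multiple
$\delta F$ is a homomorphism. Its reduction $\delta f$ kills $A[\delta]$, and
reduction is injective on $\delta$-torsion, so $\delta F$ kills $\calA[\delta]$.
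Thus $F$ is itself a homomorphism. Reduction is also injective on endomorphisms,
so $F^\dagger F=N$. It follows that $N=N_0$.

(2) Corollary \ref{obstruction} gives the lower bound, with $c_1=1/(Dmm')$. For
the upper bound, choose isogenies $\calE\to\calE_1$ and $\calE\to\calE_2$ of
degrees $\det H$ and $\det H'$, and put
\[ \calS=\calE\times\calE_1,\qquad \calS'=\calE\times\calE_2. \]
Then $\calS\times\calE^{g-2}$ has the same discriminant as $\calA$, and
$\calS'\times\calE^{g-2}$ the same as $\calA'$. Lemma \ref{similar} provides
polarized isogenies
\[ \calA\to\calS\times\calE^{g-2},\qquad \calS'\times\calE^{g-2}\to\calA', \]
whose multipliers $n$, $n'$ do not depend on $p$.

The reductions $S$ and $S'$ are superspecial. By Proposition \ref{upper} there is
a polarized isogeny $f: S\to S'$ of multiplier $N\leq p/\sqrt2$. Since $g-2$ is
even, Lemma \ref{allmult} gives an endomorphism $\psi$ of $E^{g-2}$ with
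$\psi^\dagger\psi=c^2N$. Then $(cf)\times\psi$ is a polarized isogeny
$S\times E^{g-2}\to S'\times E^{g-2}$ of multiplier $c^2N$. Composing it with the
reductions of the two fixed isogenies, we obtain
$\nu(A,A')\leq nn'c^2p/\sqrt2$.
\end{proof}

\subsection{An explicit pair}

We finish by showing that the constant in Corollary \ref{obstruction} cannot be
improved. Let $p\equiv2\pmod3$ and $K=\QQ(\sqrt{-3})$, and let $E$ be the curve
$y^2=x^3+1$. Its three subgroups of order $2$ are permuted by the automorphisms
of $E$, so they have the same quotient $E'$, of $j$-invariant $54000$. The proof
of Theorem \ref{lower}(a) gives
\[ \nu(E\times E,\ E\times E')\geq\lceil p/6\rceil=\frac{p+1}{6}, \]
even though these two surfaces are related by an unpolarized isogeny of degree
$2$.

Let $\pi$ be the Frobenius endomorphism of $E$ over $\FF_p$. The separable
isogeny $1-\pi$ has degree $p+1$. Its kernel contains the subgroup $C$ of order
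$6$ generated by $(0,1)$ and $(-1,0)$. The point $(0,1)$ generates the kernel of
the endomorphism $\sqrt{-3}$, so $E/C\simeq E'$. Hence $1-\pi$ induces an isogeny
$E'\to E$ of degree $(p+1)/6$, and we let $\phi: E\to E'$ be its dual.

Now suppose $(p+1)/6=\Nm(\beta)$ for some $\beta\in\OK$. Then $\beta\times\phi$
is a polarized isogeny, and
\[ \nu(E\times E,\ E\times E')=\frac{p+1}{6}. \]
This applies to the primes of the form $6(x^2+xy+y^2)-1$, such as $17$, $23$,
$41$, $53$ and $71$. There are infinitely many of them, by Iwaniec's theorem on
primes represented by quadratic polynomials in two variables \cite{Iwaniec}.

\section*{Final Remarks}

Under the generalized Riemann hypothesis $n_p\ll(\log p)^2$ \cite{Ankeny}, so
that $p/(\log p)^2\ll N_2(p)\ll p$ with no exceptional primes. Unconditionally,
Theorem \ref{lower}(a) and Proposition \ref{upper} place $\limsup_p N_2(p)/p$
between $1/6$ and $1/\sqrt2$. We have not determined its value.

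For even $g\geq4$, Theorem \ref{lower} shows that no bound better than $O_g(p)$
can hold, but we do not know whether that bound does hold. The proof of
Proposition \ref{upper} depends on the fact that every non-zero element of $V$
is a similitude, which is special to surfaces. For odd $g$ the discriminant
gives no obstruction, and we have no improvement on the counting bound.

\end{document}
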